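\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\px}{\partial_x}
\newcommand{\py}{\partial_y}
\newcommand{\pt}{\partial_t}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[A short construction of a $C^2$-counterexample]{A short construction
of a $C^2$-counterexample to the Hamiltonian Seifert conjecture in $\R^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of the theorem of Ginzburg and G\"urel
that $\R^4$ contains a $C^2$-smooth sphere without closed characteristics,
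$C^0$-close and isotopic to an ellipsoid. The proof is by explicit formulas,
and it also yields $C^{2+\beta}$-smooth examples for every $\beta<1$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and complete construction of a
$C^2$-smooth sphere in $\R^4$ with no closed characteristics. The existence of
such a sphere was announced by Ginzburg and G\"urel in \cite{GG1} and proved in
\cite{GG2}. To our knowledge, theirs is the only earlier proof.

Seifert's question on closed orbits of non-vanishing vector fields on $S^3$ was
answered in the negative by Schweitzer, \cite{Sc}, who combined the plug
technique of Wilson, \cite{Wi}, with the $C^1$-flow of Denjoy, \cite{De}. Later
K.~Kuperberg, \cite{KuK}, found a smooth aperiodic field, and G.~Kuperberg,
\cite{KuG}, made Schweitzer's example volume-preserving.

The Hamiltonian version of the question concerns compact regular energy levels
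in $\R^{2n}$. For $2n\geq 6$, smooth levels without periodic orbits exist; see
the work of Ginzburg, \cite{Gi1,Gi2}, Herman, \cite{He}, and Kerman, \cite{Ke}.
As far as we know, the $C^\infty$-problem in $\R^4$ is open, and we do not
address it here.

We keep the overall plan of \cite{GG1,GG2}. Schweitzer's plug is realized as
the graph of a multi-valued Hamiltonian $K(t,x,y)$, monotone in $x$, which
induces a Denjoy field $\py+h\px$ at $t=0$. The idea of dominating $(\px h)^2$
by $\px K|_{t=0}$ is also taken from those papers, and extension by averaging
is used both there and in \cite{KuG}. The proof becomes short because of three
changes.

\begin{itemize}
\item The functions $h$ and $K|_{t=0}$ are two weighted sums of translates of
one sawtooth function. This replaces the analysis of a nearly optimal Denjoy
flow, and of the smoothness of $\int(\px h)^2\,dx$, by a comparison of
exponents.

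\item We average $h$ and $K|_{t=0}$ \emph{together}, with one non-negative
kernel. Averaging preserves inequalities, so monotonicity of $K$ needs no
approximation estimates. No correction function is needed either, because the
cut-off in $t$ supplies the missing quadratic term.

\item The graph of $K$ is placed in $T^2\times\R^2$ by a linear formula which
also squeezes it. Hence $K$ need not be $C^0$-close to $x$, and the symplectic
neighborhood theorem is not used.
\end{itemize}

Some of the tools involved are classical. Sawtooth series describe the explicit
cantori of Aubry and Percival, \cite{Au,Pe}. Our averaging operator is the usual
one for extending traces of functions. The linear formula is a form of the
guiding center coordinates of a charge in a magnetic field.

\section{Main Results}
\label{sec:main}

The \emph{characteristics} of a $C^2$-hypersurface in a symplectic manifold are
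the integral curves of the $C^1$ line field given by the kernel of the
restricted symplectic form. An ellipsoid
$E=\{|w_1|^2/b_1+|w_2|^2/b_2=1\}\subset\mathbb{C}^2=\R^4$ is called
\emph{irrational} if $b_1/b_2\notin\mathbb{Q}$. It then has exactly two closed
characteristics.

\begin{Theorem}[Ginzburg--G\"urel]
\label{thm:main}
Let $E\cong S^3$ be an irrational ellipsoid. Arbitrarily $C^0$-close to the
inclusion $E\hookrightarrow\R^4$, there is a $C^2$-embedding which is
$C^2$-isotopic to the inclusion and whose image has no closed characteristics.
\end{Theorem}

\begin{Theorem}[Ginzburg--G\"urel]
\label{thm:main2}
The sphere in Theorem \ref{thm:main} is a regular level $\{F=1\}$ of a proper
$C^2$-function $F\colon\R^4\to\R$. The Hamiltonian flow of $F$ has no periodic
orbits on this level.
\end{Theorem}

Theorem \ref{thm:main2} follows from Theorem \ref{thm:main}. Cover the sphere by
local defining functions which are positive on its outer side. Use a partition
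of unity to patch them with $-1$ inside and $1+|w|^2$ outside, and call the
result $F-1$. The orbits of $F$ on $\{F=1\}$ are the characteristics.

The construction also gives the H\"older regularity anticipated in
\cite{GG1,GG2}.

\begin{Theorem}
\label{thm:holder}
For every $\beta\in(0,1)$, Theorems \ref{thm:main} and \ref{thm:main2} hold with
$C^{2+\beta}$ in place of $C^2$.
\end{Theorem}

Section \ref{sec:embedding} reduces Theorem \ref{thm:main} to the existence of
the function $K$, which is built in Section \ref{sec:K}. Apart from calculus and
basic facts on ordinary differential equations, we use two standard results.
\emph{Darboux's theorem}: near any of its points, a smooth hypersurface in a
symplectic manifold is a coordinate hyperplane in some Darboux chart,
\cite[\S 43]{Ar}. \emph{Moser's theorem}: on a compact connected oriented
surface with boundary, two positive area forms with the same integral are
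related by a diffeomorphism, \cite{Mo,Ba}.

\section{Construction of the symplectic embedding}
\label{sec:embedding}

Maps are $C^\infty$ unless we say otherwise. Let $T^2=\R^2/\Z^2$. On both
$T^2\times\R^2$ and $\R^4=\R^2\times\R^2$ we use coordinates $(z,q,p)$, where
$z=(z_1,z_2)$, and the symplectic form
$$
\sigma=\omega+dq\wedge dp,\qquad \omega=dz_1\wedge dz_2 .
$$
The characteristics of $\{q=0\}$ are the lines parallel to the $p$-axis. We
call this direction vertical.

Let $\Sigma$ be $T^2$ with an open round disc removed. For $\delta>0$ set
$$
U=\Sigma\times[-\delta,\delta]^2,\qquad P=U\cap\{q=0\},\qquad
z^\pm=(z,0,\pm\delta).
$$
A \emph{plug} is a $C^2$-embedding $J\colon P\to U$ with the following
properties, where characteristics are those of $J^*\sigma$.

\begin{enumerate}
\item[P1.] \emph{Isotopy}: $J$ is joined to the inclusion by a $C^2$-family of
embeddings $J_s\colon P\to U$, all equal to the inclusion on a fixed
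neighborhood of $\p P$.

\item[P2.] \emph{Aperiodicity}: No characteristic is closed.

\item[P3.] \emph{Trapping}: For some $z_*\in\Sigma$, the characteristic entering
$P$ at $z_*^-$ never leaves $P$.

\item[P4.] \emph{Matched ends}: A characteristic with two ends on $\p P$ joins
$z^-$ to $z^+$ for some $z\in\Sigma$.
\end{enumerate}

\begin{Theorem}
\label{thm:plug}
For a suitable $\Sigma$, plugs exist for all $\delta>0$.
\end{Theorem}

Plugs are carried to $\R^4$ by the next lemma, a symplectic form of
Schweitzer's bridge.

\begin{Lemma}
\label{lemma:bridge}
Given $\Sigma$, for small $\delta>0$ there is a symplectic embedding
$\Psi\colon U\to\R^4$ preserving the coordinate $q$.
\end{Lemma}

\begin{proof}
Enlarge $\Sigma$ to $\Sigma'$ by shrinking the removed disc. The surface
$\Sigma'$ is a disc with two bands attached. Drawing it in the plane with one
band passing over the other gives an orientation-preserving immersion
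$\iota\colon\Sigma'\to\R^2$ and a height function $g$ such that $(\iota,g)$ is
injective. After scaling $\iota$ and applying Moser's theorem, we have
$\iota^*\omega=\omega$.

Extend $g$ to $T^2$, and let $\varphi^q$ be the flow of the field $\xi$ with
$i_\xi\omega=-dg$. Near $\Sigma\times\{(0,0)\}$ set
$$
\Psi(z,q,p)=\bigl(\iota(\varphi^q(z)),\,q,\,p+g(z)\bigr).
$$
Then $\Psi^*\sigma=\omega-dq\wedge dg+dq\wedge(dp+dg)=\sigma$. Thus $\Psi$ is a
local diffeomorphism. It is injective on the compact set
$\Sigma\times\{(0,0)\}$, hence on a neighborhood of that set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\Sigma$ from Theorem \ref{thm:plug}, $\delta$ and $\Psi$ from Lemma
\ref{lemma:bridge}, and a plug $J$. On each of the two closed characteristics
of $E$ pick a point. Around these points choose small disjoint Darboux charts in
which $E=\{q=0\}$.

Translations and homotheties preserve characteristics. Composing $\Psi$ with
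them, we place a copy of $U$ in each chart so that $U\cap E=P$ and $z_*^-$ is the
chosen point. Replace the inclusion of $E$ by $J$ on both copies of $P$. By (P1),
this gives a $C^2$-embedding, $C^2$-isotopic to the inclusion. It is $C^0$-close
to the inclusion because the charts are as small as we like.

Suppose that the new embedding has a closed characteristic $\Gamma\subset E$.
By (P2), $\Gamma$ is not contained in a plug. By (P4), each passage of $\Gamma$
through a plug joins some $z^-$ to $z^+$. Replacing these passages by vertical
segments turns $\Gamma$ into a closed characteristic of the ellipsoid. That
curve contains one of the two points $z_*^-$, and hence so does $\Gamma$. This
contradicts (P3).
\end{proof}

The plug comes from a function on $\R\times T^2$, with coordinates $(t,x,y)$.
For a $C^2$-function $k\colon\R\times T^2\to\R$, put
$$
K=x+k,\qquad v=(\px K)\pt-(\pt K)\px+\py .
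$$
The $C^1$-field $v$ spans the kernel of $dt\wedge dx+dK\wedge dy$.

\begin{Proposition}
\label{prop:K}
There are an open round disc $V\subset T^2$ and a constant $c$ such that, for
every small $\eps>0$, some $C^2$-function $k$ satisfies the following
conditions:
\begin{enumerate}
\item[K1.] $v$ has no closed orbits, and one of its orbits lies entirely in
$\{t=0\}$;
\item[K2.] $\px K>0$ for $t\neq0$;
\item[K3.] $|k|\leq c$, and $k=0$ whenever $|t|\geq\eps$ or $(x,y)\in V$.
\end{enumerate}
\end{Proposition}

The proposition is proved in Section \ref{sec:K}.

\begin{proof}[Proof of Theorem \ref{thm:plug}]
Let $\Sigma$ be the complement of the disc with the same center as $V$ and half
its radius. Fix $\delta>0$, take $\eps$ small, and put $\lambda=\sqrt\eps$. For
$s\in[0,1]$ define $j_s\colon\R\times T^2\to T^2\times\R^2$ by
\begin{equation}
\label{eq:j}
j_s(t,x,y)=\bigl(x+sk,\ y-t,\ \lambda sk,\ t/\lambda-\delta/2\bigr).
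\end{equation}
These maps are embeddings, since they have the common left inverse
$t=\lambda(p+\delta/2)$, $x=z_1-q/\lambda$, $y=z_2+t$. The map $j_0$ is a
diffeomorphism onto $\{q=0\}$. Moreover,
$$
j_1^*\sigma=dK\wedge(dy-dt)+dk\wedge dt=dt\wedge dx+dK\wedge dy ,
$$
so the characteristics of $j_1$ are the orbits of $v$.

By (K3), $j_s=j_0$ outside $Z=[-\eps,\eps]\times(T^2\smallsetminus V)$. For
fixed $t$ and $y$, the degree-one circle map $x\mapsto x+sk$ is monotone by (K2)
and fixes every point of the arc $\{x\mid (x,y)\in V\}$. Hence it maps the
complement of that arc to itself. It follows that on $j_s(Z)$ we have
$$
\operatorname{dist}(z,T^2\smallsetminus V)\leq\eps,\qquad |q|\leq c\lambda,
\qquad |p+\delta/2|\leq\lambda .
$$
For small $\eps$, the sets $j_s(Z)$ therefore lie in the interior of
$U_-=U\cap\{p\leq0\}$. So $J_s=j_sj_0^{-1}$ embeds $P_-=P\cap U_-$ into $U_-$,
preserves $p$, and is the inclusion near $\p P_-$.

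The rotation $R(z,q,p)=(z,-q,-p)$ is symplectic. Extend $J_s$ to the upper half
of $P$ as $RJ_sR$, and set $J=J_1$. Then (P1) holds.

By (K2) and the symmetry, the characteristics of $J$ can be oriented so that $p$
is non-decreasing along them, and they are vertical near $p=0$. A closed one
would thus lie in one half of $P$, which (K1) forbids. This is (P2). A
characteristic with two ends on $\p P$ runs from the bottom to the top. It
crosses $\{p=0\}$ at a fixed point of $R$, so it is $R$-invariant, and $R$
exchanges its ends. This is (P4).

For (P3), suppose that every orbit of $v$ starting on $\{t=-\eps\}$ reaches
$\{t=\eps\}$. By transversality and compactness, the time this takes is bounded
by some $T$. By (K2), the backward orbit of any point with $-\eps\leq t<0$ meets
$\{t=-\eps\}$. Hence the time-$T$ flow takes all such points into
$\{t\geq\eps\}$. By continuity it does the same to $\{t=0\}$, contrary to (K1).
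So some orbit starts on $\{t=-\eps\}$ and never reaches $\{t=\eps\}$. Outside
$j_0(Z)\subset\operatorname{int}P_-$ the $j_0$-images of orbits are vertical.
Therefore the image of this orbit enters $P$ through the bottom and never
leaves.
\end{proof}

\section{Construction of the function $K$}
\label{sec:K}

\subsection{The Denjoy vector field}
Fix an irrational number $\alpha$. We regard functions on $T^2$ as periodic
functions on $\R^2$.

\begin{Lemma}
\label{lemma:denjoy}
There are functions $h\in C^1(T^2)$ and $a\in C^2(T^2)$, and a smooth function
$\gamma\colon\R\to\R$ with $\gamma(y)-\alpha y$ bounded, such that
\begin{enumerate}
\item[D1.] $h=\gamma'(y)$ and $1+\px a=0$ at every point $(\gamma(y),y)$;
\item[D2.] $(\px h)^2\leq C(1+\px a)$ for some constant $C>0$;
\item[D3.] $a$ and $h$ vanish on a common non-empty open set.
\end{enumerate}
\end{Lemma}

\begin{proof}
Fix $r\in(1,2)$, for instance $r=3/2$. Write $\br{y}=\sqrt{1+y^2}$ and define
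the weights
$$
\ell(y)=c_1\int_y^{y+1}\br{\tau}^{-r}\,d\tau,\qquad
\mu(y)=c_2\int_y^{y+1}\br{\tau}^{-r-2}\,d\tau .
$$
Choose $c_1$ and $c_2$ so that, with sums taken over $\Z$,
\begin{equation}
\label{eq:sums}
\sum_n\ell(y+n)=\sum_n\mu(y+n)=1,\qquad\text{and hence}\qquad
\sum_n\ell'(y+n)=0 .
\end{equation}
Then $0<\ell<1$. The weights are comparable to $\br{y}^{-r}$ and
$\br{y}^{-r-2}$, and their $i$-th derivatives are $O(\br{y}^{-r-i})$ and
$O(\br{y}^{-r-2-i})$. In particular,
\begin{equation}
\label{eq:weights}
(\ell')^2/\ell=O(\mu).
\end{equation}

\emph{Step 1: The gaps.} Let $\{\cdot\}$ denote the fractional part, and set
$$
\gamma(y)=\alpha y+\sum_i\ell(y+i)\{i\alpha\}.
$$
The function $\gamma(y)-\alpha y$ is smooth and bounded, as are all its
derivatives. If $n,m\in\Z$ and $\theta=n\alpha+m>0$, a shift of the summation
index gives
\begin{align*}
\gamma(y+n)+m-\gamma(y)
&=\sum_i\ell(y+i)\bigl(\theta+\{i\alpha-\theta\}-\{i\alpha\}\bigr)\\
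&=\sum_i\ell(y+i)\bigl(\lfloor i\alpha\rfloor-\lfloor i\alpha-\theta\rfloor\bigr)
\ \geq\ \ell(y).
\end{align*}
Indeed, all terms of the last sum are non-negative, and the term $i=0$ is at
least $\ell(y)$. Applying this inequality at all the points $y+n$, we see that
the strips
$$
G_{n,m}=\{(x,y)\mid 0<x-\gamma(y+n)-m<\ell(y+n)\}
$$
are pairwise disjoint and are ordered from left to right as the numbers
$n\alpha+m$ are. Put $G_n=\bigcup_m G_{n,m}$.

\emph{Step 2: The sawtooth.} Let $B$ be a smooth non-decreasing function, equal
to $0$ on $(-\infty,1/3]$ and to $1$ on $[2/3,\infty)$. Define a smooth
staircase $S$ on $\R^2$ by $S(x+1,y)=S(x,y)+1$ and
$$
S(x,y)=B\Bigl(\frac{x-\gamma(y)}{\ell(y)}\Bigr)
\quad\text{for}\quad \gamma(y)\leq x\leq\gamma(y)+1 .
$$
Since $\gamma$ and $\ell$ have bounded derivatives, each partial derivative
$D^jS$ of order $j\geq1$ is $O(\ell(y)^{-j})$. The sawtooth
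$u=S-x+\alpha y$ is bounded and $1$-periodic in $x$. Write
$S_n(x,y)=S(x,y+n)$ and $u_n(x,y)=u(x,y+n)$. Note that $dS_n=0$ outside $G_n$.

For $m=-\lfloor n\alpha\rfloor$ we have $n\alpha+m-1<0\leq n\alpha+m$. By Step 1,
the point $(\gamma(y),y)$ lies in the closed interval between $G_{n,m-1}$ and
$G_{n,m}$, on which $S_n=m$. Hence
\begin{equation}
\label{eq:oncurve}
u_n=\{n\alpha\}+\alpha y-\gamma(y)\quad\text{and}\quad dS_n=0
\qquad\text{at }(\gamma(y),y).
\end{equation}

\emph{Step 3: The functions $a$ and $h$.} Set
\begin{equation}
\label{eq:ah}
a=\sum_n\mu(y+n)\,u_n,\qquad h=\alpha+\sum_n\ell'(y+n)\,u_n .
\end{equation}
Both are periodic in $x$ and $y$, so we may check smoothness on $|y|\leq1$.
Differentiate the first series termwise at most twice, and the second at most
once. Since $du_n-dS_n$ is constant, the resulting terms are of two kinds.
\begin{enumerate}
\item[(i)] A weight or one of its derivatives, multiplied by $u_n$ or by a
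constant. These terms are $O(\br{n}^{-r-1})$.
\item[(ii)] A weight or one of its derivatives, multiplied by $D^jS_n$ with
$j\geq1$. These terms vanish outside $G_n$. They are
$O(\br{n}^{-r-2+2r})=O(\br{n}^{r-2})$ for $a$, and
$O(\br{n}^{-r-1+r})=O(\br{n}^{-1})$ for $h$.
\end{enumerate}
The bounds in (i) are summable. The bounds in (ii) tend to zero, and the sets
$G_n$ are disjoint. So all the differentiated series converge uniformly, and
$a\in C^2$, $h\in C^1$.

By \eqref{eq:sums},
$$
1+\px a=\sum_n\mu(y+n)\,\px S_n,\qquad \px h=\sum_n\ell'(y+n)\,\px S_n .
$$
At any point at most one index $n$ contributes, and
$0\leq\px S_n\leq\max B'/\ell(y+n)$. Thus \eqref{eq:weights} gives (D2). By
\eqref{eq:oncurve} and \eqref{eq:sums}, at $(\gamma(y),y)$ we have $1+\px a=0$
and
$$
h=\alpha+\sum_n\ell'(y+n)\{n\alpha\}=\gamma'(y).
$$
This is (D1).

\emph{Step 4: The puncture.} Let $z_0$ be a maximum point of $a$, and subtract
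a constant so that $a(z_0)=0$. Multiply $a$ and $h$ by a cut-off function which
vanishes near $z_0$, equals $1$ outside the disc of radius $\eta$ about $z_0$,
and has gradient $O(1/\eta)$. On this disc $a=O(\eta^2)$ and $da=O(\eta)$. So for
small $\eta$ we have $1+\px a\geq1/2$ on the closed disc, both before and after
the change. Hence the disc misses the curve in (D1), and (D2) persists with a
larger $C$. Now (D3) holds as well.
\end{proof}

\subsection{Construction of $K$}
For $\rho\in C_c^\infty(\R^2)$ and a function $f$ on $T^2$, put
$$
M_\rho f(t,z)=\int_{\R^2}f(z+t\zeta)\,\rho(\zeta)\,d\zeta,\qquad z=(x,y).
$$
The function $M_\rho f$ is as smooth as $f$. Multiplication by $t$ gains one
derivative: \emph{if $f$ is $C^1$, then $tM_\rho f$ is $C^2$}. Indeed, integration
by parts in $\zeta$ gives
\begin{equation}
\label{eq:gain}
\begin{gathered}
\px(tM_\rho f)=-M_{\p_1\rho}f,\qquad \py(tM_\rho f)=-M_{\p_2\rho}f,\\
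\pt(tM_\rho f)=M_{\rho-\operatorname{div}(\rho\zeta)}f,
\end{gathered}
\end{equation}
and the right-hand sides are $C^1$.

\begin{proof}[Proof of Proposition \ref{prop:K}]
Let $\rho\geq0$ be even, supported in the unit disc, and of integral one. Let
$\phi$ be a smooth function vanishing outside $[-1,1]$, with $\phi(0)=1$ and
$0\leq\phi(\tau)\leq1-\tau^2$ on $[-1,1]$. With $a$ and $h$ from Lemma
\ref{lemma:denjoy}, set
\begin{equation}
\label{eq:k}
k=\phi(t/\eps)\,\bigl(M_\rho a-t\,M_\rho h\bigr).
\end{equation}
This function is $C^2$ by \eqref{eq:gain}. Condition (K3) holds for small
$\eps$, with $c=\max|a|+\max|h|$ and with $V$ any round disc whose closure lies
in the open set from (D3).

To prove (K2), we complete the square using (D2). At every point of $T^2$,
$$
1+\px a-t\,\px h\ \geq\ (\px h)^2/C-t\,\px h\ \geq\ -Ct^2/4 .
$$
Averaging preserves this bound. Hence, for $0<|t|\leq\eps<2/\sqrt C$,
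\begin{align*}
\px K&=1-\phi(t/\eps)+\phi(t/\eps)\bigl(M_\rho(1+\px a)-t\,M_\rho(\px h)\bigr)\\
&\geq\frac{t^2}{\eps^2}-\frac{Ct^2}{4}>0 .
\end{align*}
For $|t|\geq\eps$ we have $\px K=1$.

It remains to prove (K1). Since $\rho$ is even and $\phi'(0)=0$, we have $k=a$
and $\pt k=-h$ at $t=0$. Therefore
$$
v=(1+\px a)\pt+h\px+\py\quad\text{along }\{t=0\}.
$$
By (D1), $y\mapsto(0,\gamma(y),y)$ is an orbit of $v$.

By (K2), a closed orbit of $v$ would lie in $\{t=0\}$. It would lift to a
solution $x(y)$ of $dx/dy=h(x,y)$ with $x(y)-\alpha'y$ bounded for some rational
$\alpha'$. As $\alpha'\neq\alpha$, the distinct solutions $x(y)$ and $\gamma(y)$
would cross. This is impossible because $h$ is $C^1$.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:main2}.

\subsection{H\"older regularity}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Take $r=2/(1+\beta)$, so that $r\beta=2-r$. Consider the terms in Step 3 of the
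proof of Lemma \ref{lemma:denjoy}. One more differentiation multiplies the
bounds stated there by $O(\br{n}^r)$. By interpolation, the $\beta$-H\"older
seminorm of each term is at most its stated bound times $O(\br{n}^{2-r})$.

For terms of kind (i) this gives $O(\br{n}^{1-2r})$, which is summable. For terms
of kind (ii) it gives $O(1)$. That is enough, because at most two indices $n$
contribute to the difference of their sum at two points. Thus $a\in C^{2+\beta}$
and $h\in C^{1+\beta}$.

The operators $M_\rho$ preserve H\"older classes, so $k\in C^{2+\beta}$ by
\eqref{eq:gain} and \eqref{eq:k}. All remaining steps, including the isotopy and
the construction of $F$, preserve this class.
\end{proof}

\begin{Remark}
This method cannot reach $C^3$. If $k$ were $C^3$, then $h=-\pt k|_{t=0}$ would be
$C^2$. By Denjoy's theorem, \cite{De}, the curve $(\gamma(y),y)$ would be dense in
$T^2$. Then (D1) would force $\px a\equiv-1$, which is impossible for a periodic
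function.
\end{Remark}

\end{document}
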